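\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fu}{\mathfrak{u}}
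\newcommand{\Rep}[1]{\mathfrak{X}_{#1}}
\newcommand{\Ch}[1]{\mathcal{A}_{#1}}

\title[Finite generation and non-reductive character varieties]{Hilbert's fourteenth problem for conjugation actions\\and non-reductive character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13A50, 14L24; Secondary 14M35, 20G15}
\keywords{Hilbert's fourteenth problem, character varieties, class functions, non-reductive groups}

\begin{document}

\begin{abstract}
We study whether the invariants of a linear algebraic group $G$, acting by conjugation on the variety of representations of a finitely generated group $\Gamma$, are finitely generated in characteristic zero. We show that this already fails for class functions, on a two-step unipotent group of dimension $29$. Then we give two classifications. Finite generation holds for a given $\Gamma$ and all $G$ exactly when the first cohomology of every finite dimensional $\Gamma$-module vanishes. It holds for a given $G$ and all $\Gamma$ exactly when a one-parameter subgroup contracts the identity component of $G$ onto the direct product of a reductive group and a vector group. In both cases, finite generation is equivalent to the existence of quotients in a purely topological sense.
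\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic zero, a finitely generated group $\Gamma$ and a linear algebraic group $G$ over $k$. The homomorphisms $\Gamma\to G$ form an affine variety $\Rep{G}(\Gamma)$, on which $G$ acts by conjugation. We shall call
$$
\Ch{G}(\Gamma)=k[\Rep{G}(\Gamma)]^G
$$
the \emph{character ring}. If $G$ is reductive, this ring is finitely generated and its spectrum is the character variety (see \cite{Sikora}). The first case is $\Gamma=\ZZ$, where we get the ring $k[G]^G$ of class functions. For connected reductive $G$, it is the ring of Weyl group invariants on a maximal torus.

For non-reductive groups, rings of invariants need not be finitely generated. This is Nagata's answer to Hilbert's fourteenth problem \cite{Nagata}, later sharpened by Mukai \cite{Mukai} and Totaro \cite{Totaro}, among others. In those examples the action is chosen at will. Conjugation, on the contrary, is dictated by the group, so they do not tell us whether non-reductive character varieties exist as affine varieties. This issue is pointed out by Hablicsek and Vogel in \cite[Section 1.1]{HV}.

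The results that we know of are positive. Gonz\'alez-Prieto, Logares and Mu\~noz \cite{GLM} treat representations of surface groups in the affine group of the line. Hablicsek and Vogel \cite{HV} prove that the quotient is a torus when $\Gamma$ is a surface group and $G$ is the group of invertible upper triangular matrices. For the adjoint action on the Lie algebra $\fg$, Panyushev \cite{Panyushev} proves that $k[\fg]^G$ is a polynomial ring whenever $G$ is connected with abelian unipotent radical. A counterexample is known for the \emph{coadjoint} action \cite[4.9.20]{Dixmier}, but its construction does not work for conjugation (Remark \ref{rmk:coadjoint}). To our knowledge, no character ring was known to be infinitely generated, and no general criterion was available.

In this paper, we first show that the answer is negative in the most basic case, and that class functions are as complicated as arbitrary unipotent invariants (Theorem \ref{thm:retract} and Corollary \ref{cor:29}).

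\begin{theorem*}
The ring of invariants of any linear representation of a unipotent group is a retract of the ring of class functions of another unipotent group. There is a unipotent group $G$ of dimension $29$ and nilpotency class two, defined over $\QQ$, such that $k[G]^G\cong k[\fg]^G$ is not Noetherian.
\end{theorem*}

By Panyushev's theorem, the nilpotency class of the unipotent radical cannot be lowered in a counterexample for $k[\fg]^G$ with $G$ connected. The same group has a non-Noetherian character ring for every $\Gamma$ with infinite abelianization, so in particular for non-trivial free groups, surface groups of positive genus and knot groups.

We are thus led to ask when character varieties do exist. We answer this completely when one of the two groups is fixed and the other one is arbitrary. It turns out that the answer can be read from the topology of the action, through the \emph{pseudo-quotients} of Gonz\'alez-Prieto \cite{GP}. These are invariant surjections that keep disjoint closed invariant sets apart, with no condition on functions. For fixed $\Gamma$, the result is the following (Theorem \ref{thm:Gamma}).

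\begin{theorem*}
For a finitely generated group $\Gamma$, the following are equivalent.
\begin{enumerate}
\item $\Ch{G}(\Gamma)$ is finitely generated for every linear algebraic group $G$.
\item $\Rep{G}(\Gamma)$ has a pseudo-quotient for every linear algebraic group $G$.
\item $H^1(\Gamma,V)=0$ for every finite dimensional $k\Gamma$-module $V$.
\end{enumerate}
In that case, all the character varieties of $\Gamma$ are finite sets.
\end{theorem*}

For fixed $G$, we obtain a structural description (Theorem \ref{thm:G}).

\begin{theorem*}
For a linear algebraic group $G$, the following are equivalent.
\begin{enumerate}
\item $\Ch{G}(\Gamma)$ is finitely generated for every finitely generated group $\Gamma$.
\item $\Rep{G}(\Gamma)$ has a good quotient for every finitely generated group $\Gamma$.
\item $G^r$ has a pseudo-quotient under simultaneous conjugation for every $r$.
\item $G^\circ=U_+\rtimes(M\times\Ga^n)$ for some $n\geq0$, where $U_+$ is unipotent, $M$ is connected reductive, and some central cocharacter of $M$ has only positive weights on the Lie algebra of $U_+$.
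\end{enumerate}
\end{theorem*}

Condition (4) covers reductive groups and their parabolic subgroups. For $n=0$, it says that the unipotent radical of $G^\circ$ is graded by a cocharacter, a hypothesis familiar from non-reductive Geometric Invariant Theory \cite{BDHK}. It is easy to see that (4) is sufficient, and the substance of the theorem is that there are no other examples. For instance, finite generation fails for every non-abelian unipotent group, for the special affine groups $k^m\rtimes\SL_m$ with $m\geq2$, and for the Euclidean groups $k^m\rtimes\mathrm{SO}_m$ with $m\geq 2$.

Let us outline the proof of this necessity. We first contract $G$ onto a subgroup that cannot be contracted further, without changing the character rings. If (4) fails, we find a normal subgroup $N$ and a line in $N^r$ on which all the invariants of $G^r$ are constant, although some invariant of $N^r$ is not. Finally, we write down a finitely presented group whose representation variety contains both $N^r\times G^s$ and $G^r\times\{1\}$. The discrepancy between the invariants of these two pieces produces an ideal that is not finitely generated.

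Section \ref{sec:review} collects the background. Class functions are studied in Section \ref{sec:class}, the case of fixed $\Gamma$ in Section \ref{sec:Gamma}, and the case of fixed $G$ in Sections \ref{sec:balanced} and \ref{sec:G}. We do not give a criterion for an individual pair $(\Gamma,G)$, nor do we claim that $29$ is the smallest possible dimension.

\section{Review of quotients and representation varieties}\label{sec:review}

Varieties are reduced and separated, but possibly reducible. Algebraic groups are linear, but possibly disconnected, and their Lie algebras are denoted by the corresponding gothic letters. If $\Gamma$ has $r$ generators, we regard $\Rep{G}(\Gamma)$ as a closed subvariety of $G^r$. Commutators are $[a,b]=aba^{-1}b^{-1}$. For a unipotent group, the exponential is an isomorphism of varieties that turns the adjoint action into conjugation.

\subsection{Good quotients and pseudo-quotients}

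Let $G$ act on a variety $X$ and let $\pi:X\to Y$ be a surjective invariant morphism of varieties. Following \cite{GP}, we call $\pi$ a \emph{pseudo-quotient} if the images of any two disjoint closed $G$-stable subsets have disjoint closures. It is a \emph{good quotient} if moreover closed $G$-stable subsets have closed images and $\mathcal{O}_Y=(\pi_*\mathcal{O}_X)^G$. If $G$ is reductive and $X$ is affine, then $k[X]^G$ is finitely generated and $X\to\Spec k[X]^G$ is a good quotient \cite[Theorems 3.4 and 3.5]{Newstead}.

\begin{rmk}\label{rmk:sheaf}
If $X$ and $Y$ are affine, the condition on sheaves follows from $k[Y]=k[X]^G$. Indeed, if $f$ is invariant and $a/f^n$ is invariant on $\{f\neq0\}$, then $fa$ is invariant on $X$.
\end{rmk}

Our obstructions to quotients will always have the following form.

\begin{defn}
A morphism $\ell:\Aff^1\to X$ is a \emph{collapsed line} if $\pi\circ\ell$ is constant for every invariant morphism $\pi$ from $X$ to a variety. It is \emph{visible} on a closed $G$-stable subvariety $X'\supseteq\ell(\Aff^1)$ if $\varphi\circ\ell$ is non-constant for some $\varphi\in k[X']^G$.
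\end{defn}

Note that equivariant morphisms send collapsed lines to collapsed lines, and that a line collapsed for a subgroup of $G$ is collapsed for $G$.

\begin{lem}\label{lem:collapsed}
Let $G$ act on a variety $X$.
\begin{enumerate}[label=\roman*)]
\item Let $C$ be an irreducible curve and let $\gamma:C\times\Aff^1\to X$ be a morphism. Suppose that $\gamma(\{\tau\}\times\Aff^1)$ lies in a single orbit for all but finitely many $\tau\in C$. Then $\gamma(\tau,\cdot)$ is a collapsed line for every $\tau\in C$.
\item If $X$ contains a collapsed line that is visible on some closed $G$-stable subvariety, then $X$ has no pseudo-quotient.
\end{enumerate}
\begin{proof}
For i), let $\pi$ be an invariant morphism. The morphisms $\pi(\gamma(\tau,t))$ and $\pi(\gamma(\tau,0))$ agree on a dense subset of $C\times\Aff^1$, hence everywhere. For ii), two different level sets of $\varphi$ meeting the line are disjoint, closed and $G$-stable, but their images under any invariant morphism meet.
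\end{proof}
\end{lem}

\subsection{Nagata actions}\label{sec:nagata}

We need one counterexample to Hilbert's problem as input. Let $H_0\cong\Ga^4$ be the kernel of the linear map $k^8\to k^4$ with matrix
$$
\begin{pmatrix}
1&0&0&0&1&-2&1&-6\\
0&1&0&0&1&2&-4&-8\\
0&0&1&0&1&1&-3&-7\\
0&0&0&1&1&-3&4&-4
\end{pmatrix}.
$$
An element $\eta=(\eta_i)\in H_0$ acts on $W=k^8\oplus k^8$ by $\eta\cdot(x_i,y_i)=(x_i,y_i+\eta_ix_i)$. It fixes the subspace $W'=0\oplus k^8$ pointwise.

\begin{thm}[{Totaro \cite[Corollary 3.5 and Section 4]{Totaro}}]\label{thm:totaro}
The ring $k[W]^{H_0}$ is not finitely generated.
\end{thm}

\begin{rmk}\label{rmk:veronese}
For $d\geq1$, let $T_d\subseteq k[W]^{H_0}$ be the subring spanned by the homogeneous elements of degree divisible by $d$. Then $T_d$ is not Noetherian. Otherwise, being graded with $k$ in degree zero, it would be finitely generated. The domain $k[W]^{H_0}$ is integral over $T_d$ and the extension of fraction fields is finite. By the finiteness of integral closure, $k[W]^{H_0}$ would be finitely generated too.
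\end{rmk}

\section{Class functions on unipotent groups}\label{sec:class}

Let $H$ be a unipotent group with a linear representation $V$. Choose $m\geq2$ such that $\eta^m=0$ on $V$ for all $\eta\in\fh$. The truncated module $V_m=V\otimes k[\varepsilon]/(\varepsilon^m)$, of the kind used for Takiff algebras in \cite{Panyushev}, carries commuting actions of $\fh$ and of the operator $\partial$ of multiplication by $\varepsilon$. We set
$$
\fg=V_m\rtimes(\fh\oplus k\partial),
$$
with $V_m$ an abelian ideal. Since $\fh\oplus k\partial$ is nilpotent and acts on $V_m$ by nilpotent operators, $\fg$ is nilpotent. Let $G$ be the corresponding unipotent group.

\begin{thm}\label{thm:retract}
The algebra $k[V]^H$ is a retract of $k[G]^G\cong k[\fg]^G$.
\begin{proof}
Write the elements of $\fg$ as $X=v+\eta+e\partial$, with $v=\sum_jv_j\varepsilon^j\in V_m$, $\eta\in\fh$ and $e\in k$. Define morphisms $\iota:V\to\fg$ and $\Phi:\fg\to V$ by
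$$
\iota(v_0)=v_0+\partial,\qquad \Phi(X)=\sum_{j=0}^{m-1}e^{m-1-j}(-\eta)^jv_j.
$$
Both are $H$-equivariant, and $\Phi\circ\iota=\Id_V$. In particular, $\iota^*$ maps $k[\fg]^G$ into $k[V]^H$. Thus, it is enough to prove that $F=f\circ\Phi$ is $G$-invariant for every $f\in k[V]^H$.

For $w=\sum_jw_j\varepsilon^j\in V_m$, we have $\Ad(\exp w)X=X-(\eta+e\varepsilon)w$. The map $\Phi$ is linear in $v$ and, putting $w_{-1}=0$, we get a telescoping sum
$$
\sum_{j=0}^{m-1}e^{m-1-j}(-\eta)^j(\eta w_j+ew_{j-1})=-(-\eta)^mw_{m-1}=0.
$$
Hence $F$ is invariant under $V_m$ and under $H$, so $dF_X$ vanishes on $[\fg',X]$, where $\fg'=V_m\rtimes\fh$. If $e\neq0$, then $\fg=\fg'\oplus kX$ and therefore $[\fg,X]=[\fg',X]$. Thus the polynomial identity $dF_X([Y,X])=0$ holds for all $Y\in\fg$ when $e\neq 0$, and then for all $X$ by density. Since $G$ is connected, $F$ is $G$-invariant.
\end{proof}
\end{thm}

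For the action of Section \ref{sec:nagata}, a smaller group suffices. We identify $\fh_0$ with $H_0\subseteq k^8$.

\begin{cor}\label{cor:29}
Let $G_{29}$ be the unipotent group whose Lie algebra is
$$
\fh_0\oplus k\partial\oplus\bigoplus_{i=1}^8\left(kP_i\oplus kQ_i\oplus kR_i\right),
$$
with $[\eta,P_i]=\eta_iQ_i$ for $\eta\in\fh_0$, with $[\partial,P_i]=R_i$, and with all other brackets between these summands equal to zero. Then $G_{29}$ has dimension $29$ and class two, and its ring of class functions is not Noetherian.
\begin{proof}
Apply the construction above to $H=H_0$, $V=W$ and $m=2$. The subspace $\varepsilon W'$ is central in $\fg$, and $\fg/\varepsilon W'$ is the Lie algebra in the statement. Since $\eta W'=0$, the map $\Phi(X)=ev_0-\eta v_1$ factors through this quotient. Hence the proof of Theorem \ref{thm:retract} shows that $k[W]^{H_0}$ is a retract, and in particular a quotient, of the ring of class functions of $G_{29}$. We conclude by Remark \ref{rmk:veronese}.
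\end{proof}
\end{cor}

\begin{rmk}\label{rmk:coadjoint}
The counterexample for the coadjoint action in \cite[4.9.20]{Dixmier} is a plain semidirect product built from Nagata's action. This is not enough here. In $W\rtimes\fh_0$, a general adjoint orbit is a whole coset of $W'$, so the adjoint invariants are just the polynomials on the quotient by $W'$. The role of the generators $\partial$ and $R_i$ is to record the conjugations by the $P_i$, so that $\Phi$ can undo them.
\end{rmk}

\section{Character rings of a fixed discrete group}\label{sec:Gamma}

In this section we fix a finitely generated group $\Gamma$ and we let $G$ vary. The construction of $G$ depends on the abelianization of $\Gamma$.

\subsection{Infinite abelianization}

\begin{prop}\label{prop:b1}
If the abelianization of $\Gamma$ is infinite and $G=G_{29}$, then $\Ch{G}(\Gamma)$ is not Noetherian and $\Rep{G}(\Gamma)$ has no pseudo-quotient.
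\begin{proof}
A surjection $\Gamma\to\ZZ$ and a splitting of it give equivariant morphisms $G\to\Rep{G}(\Gamma)\to G$ whose composition is the identity. Hence $k[G]^G$ is a retract of $\Ch{G}(\Gamma)$, and Corollary \ref{cor:29} gives the first claim.

Moreover, $G$ is embedded in $\Rep{G}(\Gamma)$ as a closed stable subvariety. For $\tau\neq0$, conjugation by $\exp(t\partial/\tau)$ takes $\exp(\tau P_1)$ to $\exp(\tau P_1+tR_1)$. By Lemma \ref{lem:collapsed}, the line $t\mapsto\exp(tR_1)$ is collapsed. It is visible on the center of $G$, so there is no pseudo-quotient.
\end{proof}
\end{prop}

\subsection{Finite abelianization}

\begin{prop}\label{prop:b0}
Suppose that the abelianization of $\Gamma$ is finite and that $H^1(\Gamma,V)\neq0$ for some finite dimensional module $V$. Then there is a linear algebraic group $G$ such that $\Ch{G}(\Gamma)$ is not Noetherian and $\Rep{G}(\Gamma)$ has no pseudo-quotient.
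\begin{proof}
Passing to a composition factor, we can suppose that $V$ is given by an irreducible representation $\rho_0:\Gamma\to\GL(V)$. As the abelianization is finite, $\rho_0$ is not trivial and $\det\rho_0$ has finite order $a$. Put $n=\dim V$, $d=an$ and
$$
R=\{g\in\GL(V)\mid(\det g)^a=1\},\qquad G=(V\otimes W)\rtimes(R\times H_0).
$$
The group $R$ is reductive. Every homomorphism $\Gamma\to H_0$ is trivial, so $\Rep{G}(\Gamma)$ is the set of pairs $(\rho,c)$, where $\rho\in\Rep{R}(\Gamma)$ and $c:\Gamma\to V\otimes W$ is a cocycle for $\rho$. The subgroup $V\otimes W$ acts by adding coboundaries to $c$, and $(g,h)\in R\times H_0$ sends $(\rho,c)$ to $(g\rho g^{-1},(g\otimes h)c)$.

We extend representations and cocycles linearly to the group algebra $k\Gamma$, whose augmentation ideal we denote by $I$. The restriction of a cocycle to $I$ is a homomorphism of left $k\Gamma$-modules, and coboundaries restrict to the maps $u\mapsto\rho(u)v$. By Burnside's theorem, $\rho_0(I)$ is a non-zero two-sided ideal of $\End(V)$, so $\rho_0(u_0)=\Id$ for some $u_0\in I$. Choose a cocycle $c_0:\Gamma\to V$ for $\rho_0$ that is not a coboundary. After adding a coboundary, we can suppose that $c_0(u_0)=0$. The submodule $c_0(I)$ is non-zero, hence equal to $V$. Choose $u_1,\ldots,u_n\in I$ such that the vectors $v_j=c_0(u_j)$ form a basis of $V$.

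Now define $\Psi:\Rep{G}(\Gamma)\to\Hom(V,V\otimes W)=\End(V)\otimes W$ by
$$
\Psi(\rho,c)(v_j)=\det(\rho(u_0))\,c(u_j)-\rho(u_j)\adj(\rho(u_0))\,c(u_0),
$$
where $\adj$ denotes the adjugate. This expression is linear in $c$ and vanishes on coboundaries. Therefore $\Psi$ is $G$-equivariant, where $G$ acts on the target through $R\times H_0$, and $R$ acts on $\End(V)$ by left multiplication. Consider also the morphism
$$
\iota:W\to\Rep{G}(\Gamma),\qquad\iota(w)=(\rho_0,c_0\otimes w).
$$
It satisfies $\Psi(\iota(w))=\Id\otimes w$. It is equivariant for $H_0$ and for the scalar $d$-th roots of unity, which lie in $R$. Hence $\iota^*$ maps $\Ch{G}(\Gamma)$ into the ring $T_d$ of Remark \ref{rmk:veronese}.

We claim that $\iota^*:\Ch{G}(\Gamma)\to T_d$ is surjective. Let $f\in T_d$ be homogeneous of degree $q$, with $d\mid q$. Let $F$ be the image of $f\circ(\tr\otimes\Id_W)$ under the Reynolds operator of $R$. It is an $(R\times H_0)$-invariant function on $\End(V)\otimes W$. Writing $\int_R$ for the invariant integral on $k[R]$, we have
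$$
F(\Id\otimes w)=\int_Rf(\tr(g)w)\,dg=f(w)\int_R\tr(g)^q\,dg=f(w)\dim(V^{\otimes q})^R.
$$
The last dimension is positive, since $R$ acts trivially on $(\Lambda^nV)^{\otimes q/n}\subseteq V^{\otimes q}$. Thus $\iota^*(F\circ\Psi)$ is a non-zero multiple of $f$. This proves the claim, so $\Ch{G}(\Gamma)$ is not Noetherian.

Finally, pick $0\neq\eta\in H_0$ and put $w_1=(0,\eta)\in W'$. For $\tau\neq0$, the points $((\tau,\ldots,\tau),t\eta)$, $t\in k$, lie in a single $H_0$-orbit. Hence $t\mapsto tw_1$ is collapsed in $W$, and $\ell(t)=\iota(tw_1)$ is collapsed in $\Rep{G}(\Gamma)$. The subvariety $\Psi^{-1}(\End(V)\otimes w_1)$ is closed and $G$-stable. Writing $\Psi=B\otimes w_1$ on it, the function $(\det B)^a$ is invariant and takes the value $t^d$ at $\ell(t)$. By Lemma \ref{lem:collapsed}, there is no pseudo-quotient.
\end{proof}
\end{prop}

Putting the two cases together with Weil's rigidity argument, we get the first classification.

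\begin{thm}\label{thm:Gamma}
For a finitely generated group $\Gamma$, the following are equivalent, where $G$ runs over all linear algebraic groups.
\begin{enumerate}[label=\roman*)]
\item $\Rep{G}(\Gamma)$ has finitely many orbits for all $G$.
\item $\Ch{G}(\Gamma)$ is finitely generated for all $G$.
\item $\Ch{G}(\Gamma)$ is Noetherian for all $G$.
\item $\Rep{G}(\Gamma)$ has a pseudo-quotient for all $G$.
\item $H^1(\Gamma,V)=0$ for every finite dimensional $k\Gamma$-module $V$.
\end{enumerate}
\begin{proof}
If there are finitely many orbits, then $\Ch{G}(\Gamma)$ is finite dimensional. Hence i) implies ii), which implies iii). By Propositions \ref{prop:b1} and \ref{prop:b0}, each of iii) and iv) implies v).

Suppose that v) holds. The tangent space of $\Rep{G}(\Gamma)$ at $\rho$ embeds in the space of cocycles $Z^1(\Gamma,\fg)$ for $\Ad\circ\rho$, and the tangent space of the orbit is the subspace of coboundaries \cite{Weil}. As these two spaces agree, every orbit is open. Thus there are finitely many orbits and they are closed. This gives i), and the map onto the finite set of orbits gives iv).
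\end{proof}
\end{thm}

\begin{ex}
Condition v) holds for finite groups and for $\SL_m(\ZZ)$ with $m\geq3$ (see \cite[Chapter IX]{Margulis}). Kazhdan's property (T) is not sufficient. Indeed, $\ZZ^3\rtimes\SL_3(\ZZ)$ has property (T), but it acts on $k^3$ by affine maps without a fixed point, so its first cohomology with coefficients in $k^3$ is non-zero.
\end{ex}

\section{The balanced part of an algebraic group}\label{sec:balanced}

From now on, we fix $G$ and we let $\Gamma$ vary. Choose a Levi decomposition $G=U\rtimes L$, where $U$ is the unipotent radical and $L$ is reductive, possibly disconnected \cite{Mostow}. Let $S$ be the identity component of the center of $L^\circ$, and let $\Lambda\subseteq X^*(S)$ be the set of weights of the torus $S$ on $\fu$.

\begin{defn}
The group $G$ is \emph{balanced} if the convex cone generated by $\Lambda$ in $X^*(S)\otimes\QQ$ is a linear subspace.
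\end{defn}

\subsection{Reduction to the balanced case}

Let $\Lambda_0$ be the set of elements of $\Lambda$ that lie in the largest linear subspace contained in the cone generated by $\Lambda$. This subspace is a face of a rational polyhedral cone. Hence it is generated by $\Lambda_0$ as a cone, and there is a cocharacter $\lambda$ of $S$ that vanishes on $\Lambda_0$ and is positive on $\Lambda-\Lambda_0$. The finite group $L/L^\circ$ preserves both sets so, replacing $\lambda$ by the sum of its translates, we can suppose that $\lambda$ is central in $L$.

The zero and positive weights of $\lambda$ give an $L$-stable decomposition $\fu=\fu_0\oplus\fu_+$ into a subalgebra and an ideal. Therefore
$$
G=U_+\rtimes G_0,\qquad G_0=U_0\rtimes L.
$$
The group $G_0$ is balanced, and we call it the \emph{balanced part} of $G$. The projection $p:G\to G_0$ is given by $p(g)=\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}$. We also denote by $p$ the induced retraction $\Rep{G}(\Gamma)\to\Rep{G_0}(\Gamma)$.

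\begin{prop}\label{prop:reduction}
For every finitely generated group $\Gamma$, the following hold.
\begin{enumerate}[label=\roman*)]
\item The map $p^*:\Ch{G_0}(\Gamma)\to\Ch{G}(\Gamma)$ is an isomorphism.
\item If $Y\subseteq\Rep{G}(\Gamma)$ is closed and $G$-stable, then $p(Y)=Y\cap\Rep{G_0}(\Gamma)$.
\item A pseudo-quotient of $\Rep{G}(\Gamma)$ by $G$ restricts to a pseudo-quotient of $\Rep{G_0}(\Gamma)$ by $G_0$.
\end{enumerate}
\begin{proof}
The retraction $p$ is equivariant with respect to $p:G\to G_0$, and $p(\rho)$ lies in the closure of the orbit of $\rho$. This gives ii), and shows that $\pi\circ p=\pi$ for every invariant morphism $\pi$. Hence restriction is an inverse of $p^*$, which proves i). For iii), the restriction of $\pi$ is surjective because $\pi\circ p=\pi$. If $Y_1$ and $Y_2$ are disjoint closed $G_0$-stable subsets of $\Rep{G_0}(\Gamma)$, then they are contained in the disjoint closed $G$-stable sets $p^{-1}(Y_1)$ and $p^{-1}(Y_2)$. Thus their images have disjoint closures.
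\end{proof}
\end{prop}

\begin{rmk}
In the terminology of \cite{GP}, the pair $(\Rep{G_0}(\Gamma),G_0)$ is a core for the action of $G$, and iii) is an instance of the restriction property of cores proved there. For the group of upper triangular matrices, $G_0$ is the diagonal torus and i) recovers the description in \cite{HV}.
\end{rmk}

\subsection{Admissible groups}

\begin{defn}
The group $G$ is \emph{admissible} if $U_0$ is central in $G_0^\circ$.
\end{defn}

\begin{rmk}\label{rmk:admissible}
This is condition (4) in the Introduction. If $U_0$ is central in $G_0^\circ$, then $U_0\cong\Ga^n$ and $G^\circ=U_+\rtimes(L^\circ\times U_0)$, with $\lambda$ as the required cocharacter. Conversely, suppose that (4) holds. Levi subgroups of $G^\circ$ are conjugate \cite{Mostow}, so we can suppose that $M=L^\circ$. The given cocharacter is then positive on every non-zero element of $\Lambda$. Hence $\Lambda_0\subseteq\{0\}$ and $U_0$ is the factor $\Ga^n$.
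\end{rmk}

\begin{prop}\label{prop:sufficient}
If $G$ is admissible, then for every finitely generated group $\Gamma$ the ring $\Ch{G}(\Gamma)$ is finitely generated and $\Rep{G}(\Gamma)\to\Spec\Ch{G}(\Gamma)$ is a good quotient. If moreover $G$ is connected, then
$$
\Spec\Ch{G}(\Gamma)\cong\Spec\Ch{L}(\Gamma)\times\Hom(\Gamma,U_0).
$$
\begin{proof}
The group $U_0$ is a vector space on which $L$ acts through $L/L^\circ$. For each of the finitely many homomorphisms $\sigma:\Gamma\to L/L^\circ$, let $X_\sigma\subseteq\Rep{L}(\Gamma)$ be the open and closed set of lifts of $\sigma$, and let $U_\sigma$ be $U_0$ with the induced action of $\Gamma$. We have a projection
$$
q:\Rep{G_0}(\Gamma)=\bigsqcup_\sigma X_\sigma\times Z^1(\Gamma,U_\sigma)\longrightarrow X'=\bigsqcup_\sigma X_\sigma\times H^1(\Gamma,U_\sigma).
$$
The group $U_0$ acts by adding coboundaries. Hence $q$ is a trivial bundle over each piece, and its fibers are the $U_0$-orbits. It follows that $L$ acts on the affine variety $X'$, that $\Ch{G_0}(\Gamma)=k[X']^L$, and that the closed $G_0$-stable subsets of $\Rep{G_0}(\Gamma)$ are the preimages of the closed $L$-stable subsets of $X'$.

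Since $L$ is reductive, $k[X']^L$ is finitely generated and $X'\to\Spec k[X']^L$ is a good quotient. By Proposition \ref{prop:reduction} and Remark \ref{rmk:sheaf}, so is its composition with $q\circ p$. If $G$ is connected, then $G_0=L\times U_0$ and the last formula follows.
\end{proof}
\end{prop}

\section{Character rings of a fixed algebraic group}\label{sec:G}

The aim of this section is to prove the converse of Proposition \ref{prop:sufficient}. Until Theorem \ref{thm:G}, we assume that \emph{$G$ is balanced and $U$ is not central in $G^\circ$}. To shorten the notation, we write $K=G^\circ$ and we denote its center by $Z$. We shall distinguish two cases, and in each one we fix a subgroup $N$ and an integer $e$.
\begin{itemize}
\item \emph{Case 1: the center of $U$ is contained in $Z$.} We set $N=Z$ and $e=1$.
\item \emph{Case 2: the center of $U$ is not contained in $Z$.} We set $N=UZ$ and $e=\dim U+1$.
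\end{itemize}
In both cases $N$ is a closed normal subgroup of $G$. The unipotent elements of $Z$ lie in $U$, so $UZ=U\times Z_s$, where $Z_s$ is the group of semisimple elements of $Z$.

\subsection{Semi-invariants}

A function $f$ on a $K$-variety is a semi-invariant with character $\chi$ if $f(a\cdot x)=\chi(a)f(x)$ for all $a\in K$. The fact that $G$ is balanced is used only through the next lemma, which allows us to cancel characters.

\begin{lem}\label{lem:semi}
Let $\chi$ be a character of $K$ whose restriction to $S$ lies in the $\QQ$-span of $\Lambda$, and let $B$ be either $U$ or $K$. Then, for some $m,s\geq1$, there is a non-zero semi-invariant on $B^s$ with character $\chi^m$.
\begin{proof}
Let $\Lambda'$ be the set of non-zero weights of $S$ on $\fu/[\fu,\fu]$. Every non-zero element of $\Lambda$ is a sum of elements of $\Lambda'$. As $G$ is balanced, the cone generated by $\Lambda'$ is thus the $\QQ$-span of $\Lambda$. For $\nu\in\Lambda'$, the corresponding weight space $V_\nu$ is a direct summand of the $K$-module $\fu/[\fu,\fu]$.

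We claim that some power of $B$ has a surjective $K$-equivariant morphism to $V_\nu$. For $B=U$, take the homomorphism $u\mapsto\bar u$ given by the logarithm followed by the projection. For $B=K$, let $K=U\rtimes L^\circ$ act on $V_\nu$ by affine maps, with $L^\circ$ acting linearly and $u\in U$ acting as the translation by $\bar u$. Put $\delta(g)=\det(\Id-g_\nu)$, where $g_\nu$ is the linear part of $g$. If $\delta(g)\neq0$, then $g$ has a unique fixed point $o(g)$, and $o(aga^{-1})=a\cdot o(g)$. By Cramer's rule,
$$
\kappa(g,g')=\delta(g)\delta(g')\bigl(o(g)-o(g')\bigr)
$$
extends to a morphism $K^2\to V_\nu$, which is equivariant for the linear action on $V_\nu$. If $g\in S$ satisfies $\nu(g)\neq1$, then $\delta(g)\neq0$ and $\kappa(ugu^{-1},g)=\delta(g)^2\bar u$. Hence $\kappa$ is surjective, as claimed.

Evaluating this morphism on $\dim V_\nu$ disjoint sets of variables and taking the determinant, we get a non-zero semi-invariant $f_\nu$ whose character restricts to $(\dim V_\nu)\nu$ on $S$. Now write $m\chi|_S=\sum_\nu m_\nu(\dim V_\nu)\nu$ with integers $m\geq1$ and $m_\nu\geq0$. A character of $K=U\cdot S\cdot[L^\circ,L^\circ]$ is determined by its restriction to $S$. Hence the product of the $f_\nu^{m_\nu}$, in disjoint sets of variables, has character $\chi^m$.
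\end{proof}
\end{lem}

\subsection{A collapsed line}

\begin{prop}\label{prop:line}
For some $r\geq1$, there is a morphism $\ell:\Aff^1\to N^r$ that is a collapsed line for the action of $G$ on $K^r$ and is visible on $N^r$.
\begin{proof}
The ring $k[N^r]^K$ is integral over $k[N^r]^G$, since $G/K$ is finite. Hence, for visibility, it is enough to find a $K$-invariant function on $N^r$ that is not constant on $\ell$.

\emph{Case 1.} The group $U$ is not abelian, since it is not central in $K$. Choose $y$ in the second center of $\fu$ but not in its center, and $b\in\fu$ with $c=[y,b]\neq0$. Then $c$ is central in $\fu$. For $\tau\neq0$, conjugation by $\exp(ty/\tau)$ takes $\exp(\tau b)$ to $\exp(\tau b+tc)$. By Lemma \ref{lem:collapsed}, the line $\ell(t)=\exp(tc)$ is collapsed in $K$. It lies in $N=Z$, where every function is $K$-invariant, so we can take $r=1$.

\emph{Case 2.} Now $L^\circ$ acts non-trivially on the center of $\fu$, and hence so does a maximal torus of $L^\circ$. Thus there are a cocharacter $\mu$ of $L^\circ$, an integer $j\neq0$ and a central element $y\neq0$ of $\fu$ such that $\Ad(\mu(\tau))y=\tau^jy$. Let $x_2,\ldots,x_r\in U$ be arbitrary. If $\tau^j\neq1$, conjugation by $\exp(ty/(1-\tau^j))$ gives
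$$
(\mu(\tau),x_2,\ldots,x_r)\longmapsto(\exp(ty)\mu(\tau),x_2,\ldots,x_r).
$$
Applying Lemma \ref{lem:collapsed} at $\tau=1$, we see that $\ell(t)=(\exp(ty),x_2,\ldots,x_r)$ is collapsed in $K^r$.

It remains to choose $r$ and the $x_i$. Let $n=\dim U$. The function $D=\det(\log x_1,\ldots,\log x_n)$ on $U^n$ is a semi-invariant with character $\chi=\det(\Ad|_{\fu})$. By Lemma \ref{lem:semi}, there is a non-zero semi-invariant $\psi(x_{n+1},\ldots,x_r)$ on a power of $U$ with character $\chi^{-m}$, for some $m\geq1$. Then $\varphi=D^m\psi$ is $K$-invariant on $U^r$, and we pull it back to $N^r$ through the equivariant projection $N=U\times Z_s\to U$. Choose $x_2,\ldots,x_n$ so that $y,\log x_2,\ldots,\log x_n$ is a basis of $\fu$, and the remaining $x_i$ so that $\psi\neq0$. Then $\varphi(\ell(t))$ is a non-zero multiple of $t^m$.
\end{proof}
\end{prop}

\subsection{Engel relations}

To turn this topological obstruction into an algebraic one, we need to cut out $N$ by group relations. Put $\theta_x(g)=[g,x]$, and let
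$$
w(x,g)=\theta_x^e(g)=[\ldots[[g,x],x],\ldots,x]
$$
be its $e$-th iterate. Observe that $w(x,1)=1$ for all $x$.

\begin{lem}\label{lem:engel}
An element $x\in K$ lies in $N$ if and only if $w(x,g)=1$ for all $g\in K$.
\begin{proof}
In Case 1, this is the definition of the center. In Case 2, let $x\in UZ$. Then $\theta_x$ maps $K$ into $U$, and it maps each term of the lower central series of $U$ into the next one. Hence $\theta_x^e$ is trivial.

Conversely, suppose that $\theta_x^e$ is trivial. Differentiating at $g=1$, we get $(\Id-\Ad x)^e=0$. Thus the semisimple part of $x$ lies in $\ker\Ad=Z$. As $\theta_x$ only depends on $x$ modulo $Z$, we can suppose that $x$ is unipotent. Assume that its image in $L^\circ=K/U$ is not trivial. By the Jacobson--Morozov theorem, this image comes from $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ under a homomorphism $\SL_2\to L^\circ$, whose kernel is contained in $\{\pm\Id\}$. Then $\theta_u^e(g)=\pm\Id$ for all $g\in\SL_2$. But if the lower left entry of $g$ is $c$, that of $\theta_u(g)$ is $-c^2$. Taking $c\neq0$, we get a contradiction. Hence $x\in U$.
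\end{proof}
\end{lem}

Finitely many values of $g$ are enough, provided that they avoid the zeros of an invariant function.

\begin{lem}\label{lem:h}
There are $s\geq1$ and a non-zero function $h\in k[K^s]^G$ with the following property. If $h(z_1,\ldots,z_s)\neq0$ and $x\in K$ satisfies $w(x,z_j)=1$ for all $j$, then $x\in N$.
\begin{proof}
Embed $K$ in a general linear group. Let $E\subseteq k[K]$ be the span of the matrix entries of the maps $g\mapsto w(x,g)-\Id$, for $x\in K$. It is finite dimensional, because the entries of $w$ lie in $k[K]\otimes k[K]$. It is stable under conjugation, because $w(x,aga^{-1})=a\,w(a^{-1}xa,g)\,a^{-1}$. Take a basis $f_1,\ldots,f_d$ of $E$ and put
$$
h_0(z_1,\ldots,z_d)=\det\bigl(f_i(z_j)\bigr).
$$
This function is non-zero by linear independence, and it is a semi-invariant with some character $\chi$. If $h_0(z)\neq0$, then no non-zero element of $E$ vanishes at all the $z_j$. In that case, the equations $w(x,z_j)=1$ imply that $w(x,g)=1$ for all $g\in K$, so $x\in N$ by Lemma \ref{lem:engel}.

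The common kernel of the weights in $\Lambda$ is central in $K$, so $\chi$ is trivial on it. Hence $\chi|_S$ lies in the span of $\Lambda$. By Lemma \ref{lem:semi}, multiplying a positive power of $h_0$ by a semi-invariant in new variables, we get a non-zero $K$-invariant function on some $K^s$. Let $h$ be the product of its translates under $G/K$. It is $G$-invariant and divisible by $h_0$, and it is non-zero because $K^s$ is irreducible.
\end{proof}
\end{lem}

\begin{prop}\label{prop:necessary}
Take $r$ as in Proposition \ref{prop:line} and $s$ as in Lemma \ref{lem:h}, and let
$$
\Gamma=\left\langle x_1,\ldots,x_r,z_1,\ldots,z_s\;\middle|\;w(x_i,z_j)=1\text{ for all }i,j\right\rangle.
$$
Then $\Ch{G}(\Gamma)$ is not Noetherian.
\begin{proof}
The variety $X=\Rep{K}(\Gamma)\subseteq K^r\times K^s$ is open, closed and $G$-stable in $\Rep{G}(\Gamma)$. Hence $A=k[X]^G$ is a quotient of $\Ch{G}(\Gamma)$, and it is enough to prove that $A$ is not Noetherian. By Lemmas \ref{lem:engel} and \ref{lem:h} and the identity $w(x,1)=1$, we have
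$$
X\cap\{h(z)\neq0\}\subseteq N^r\times K^s\subseteq X,\qquad K^r\times\{1\}\subseteq X.
$$

Let $\ell$ be the line of Proposition \ref{prop:line}, and let $\varphi\in k[N^r]^G$ be non-constant on it. Extend $\varphi$ arbitrarily to a regular function on $K^r$. For every $n\geq0$, the function $h(z)\varphi(x)^n$ is $G$-invariant on $X$. Indeed, it vanishes on the $G$-stable set $\{h=0\}$, and outside this set we have $x\in N^r$.

If $A$ were Noetherian, finitely many of these functions would generate the same ideal as all of them. Thus, for some $n\geq1$ and $a_0,\ldots,a_{n-1}\in A$, we would have
$$
h(z)\Bigl(\varphi(x)^n-\sum_{j<n}a_j(x,z)\varphi(x)^j\Bigr)=0\qquad\text{on }X.
$$
For each $x\in N^r$, this holds on the irreducible variety $\{x\}\times K^s$, where $h$ is not identically zero. Hence we can cancel $h$ and then set $z=1$. For $x=\ell(t)$, we get
$$
\varphi(\ell(t))^n=\sum_{j<n}a_j(\ell(t),1)\,\varphi(\ell(t))^j.
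$$
The functions $a_j(\cdot,1)$ are defined and invariant on the whole of $K^r$, where $\ell$ is collapsed. Therefore the coefficients $a_j(\ell(t),1)$ do not depend on $t$. Then $\varphi\circ\ell$ takes finitely many values, which is a contradiction.
\end{proof}
\end{prop}

\subsection{The classification}

We now drop the standing assumptions of this section.

\begin{thm}\label{thm:G}
For a linear algebraic group $G$, the following are equivalent.
\begin{enumerate}[label=\roman*)]
\item $\Ch{G}(\Gamma)$ is finitely generated for every finitely generated group $\Gamma$.
\item $\Ch{G}(\Gamma)$ is Noetherian for every finitely presented group $\Gamma$.
\item $\Rep{G}(\Gamma)$ has a good quotient for every finitely generated group $\Gamma$.
\item $G^r$ has a pseudo-quotient under simultaneous conjugation for every $r$.
\item $G$ is admissible.
\end{enumerate}
\begin{proof}
By Proposition \ref{prop:sufficient}, v) implies i) and iii). Clearly i) implies ii), and iii) for free groups implies iv).

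Suppose that $G$ is not admissible. Then its balanced part $G_0$ satisfies the standing assumptions above. By Proposition \ref{prop:necessary}, $\Ch{G_0}(\Gamma)$ is not Noetherian for some finitely presented $\Gamma$. By Proposition \ref{prop:line} and Lemma \ref{lem:collapsed}, $G_0^r$ has no pseudo-quotient for some $r$. Proposition \ref{prop:reduction} transfers both statements to $G$, so ii) and iv) fail.
\end{proof}
\end{thm}

A connected group of dimension at most two is either commutative or of the form $\Ga\rtimes\Gm$ with a non-zero weight, so all groups of dimension at most two are admissible. Both cases of this section already occur in dimension three, and there the group $\Gamma$ can be taken to be very simple.

\begin{ex}
Let $G$ be the Heisenberg group, with exponential coordinates $(a,b,c)$ in which the center is $\{a=b=0\}$. We are in Case 1 with $r=1$. In the proof of Proposition \ref{prop:necessary}, we can take $\varphi=c$, $s=2$ and $h=a(z_1)b(z_2)-a(z_2)b(z_1)$. Hence $\Ch{G}(\ZZ\times F_2)$ is not Noetherian, where $F_2$ is the free group on two generators.
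\end{ex}

\begin{ex}
Let $G=k^2\rtimes\Gm$, with $t\cdot(a,b)=(ta,t^{-1}b)$, be the group of motions of the plane, and let $\Gamma=\ZZ^2$. Two elements $g_i=(a_i,b_i,t_i)$ commute exactly when
$$
(1-t_2)a_1=(1-t_1)a_2,\qquad(1-t_2)t_1b_1=(1-t_1)t_2b_2.
$$
Hence $h=a_1t_2b_2-a_2t_1b_1$ vanishes on $\Rep{G}(\ZZ^2)$ outside $U^2=\{t_1=t_2=1\}$, and all the functions $h\cdot(a_1b_1)^n$ are invariant. If $\Ch{G}(\ZZ^2)$ were Noetherian then, cancelling $h$ on $U^2$ and setting $g_2=1$ as above, the function $ab$ on $U$ would be integral over the restrictions of the class functions of $G$. These restrictions are constant, because $(a,b,t)$ is conjugate to $(0,0,t)$ for $t\neq1$. Thus the character ring of the two-dimensional torus in this three-dimensional group is not Noetherian.
\end{ex}

\end{document}
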